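# Smoothing estimates for the ambient obstruction flow from the entropy of the initial metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez proved smoothing estimates for the ambient obstruction flow, assuming a bound on the full curvature tensor on all of space-time. We obtain the smoothing estimates, and a uniform existence time, from a hypothesis on the initial metric alone that involves no curvature bound. On a closed manifold it suffices that the initial metric be $C^0$-close to a metric with almost Euclidean Perelman entropy. We also treat $C^0$-perturbations of arbitrarily collapsed metrics of bounded curvature, and we make Lopez's estimate local and linear in the curvature bound.

## 1. Introduction

Fix $n\ge3$ and $m\ge2$. On a connected $n$-manifold consider
$$\partial_tg=E(g):=-2(-\Delta)^{m-1}\mathrm{Ric}+b\,\nabla^2\Delta^{m-2}R+P(g).\tag{1}$$
Here $b\in\mathbb R$, and $P$ is a fixed linear combination of contractions of tensors $\nabla^{i_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{i_p}\mathrm{Rm}$ with $p\ge2$ and $\sum(i_l+2)=2m$.

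After a constant rescaling of time, the **ambient obstruction flow**
$$\partial_tg=(-1)^{n/2}\mathcal O+\frac{(-1)^{n/2}}{2(n-1)(n-2)}(\Delta^{n/2-1}R)\,g$$
has the form (1) with $2m=n$ [Lo, §2]. The gradient flow of $\int|\mathrm{Rm}|^2$, called the $L^2$ flow, has this form with $m=2$. Unless stated otherwise, constants depend only on equation (1), and $C_j$ depends also on $j$.

### Previous results

Bahuaud and Helliwell [BH1, BH2] proved short-time existence and uniqueness on closed manifolds, and [BGIM] treats manifolds of bounded geometry. These results rest on Schauder theory, and their existence time depends on norms of derivatives of the initial metric.

Following Streets [St1], Lopez [Lo, Theorems 1.1 and 1.2] proved that a complete obstruction flow with $\max(1,|\mathrm{Rm}|)\le K$ **on all of $M\times[0,T]$** satisfies
$$|\nabla^j\mathrm{Rm}|\le C_j(K+t^{-2/n})^{1+j/2},\tag{2}$$
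and that curvature is unbounded at a finite singular time on a closed manifold. Later smoothing estimates for related flows [CLQ, CKY] also assume curvature bounds along the flow.

More is known for two other fourth-order flows.

* For the $L^2$ flow, Streets [St2] proved smoothing from initial energy and volume bounds in dimensions at most four. He also proved a doubling-time estimate, a minimal blow-up rate, and a local estimate that assumes bounds on $\mathrm{Rm}$, $\nabla\mathrm{Rm}$ and $\nabla^2\mathrm{Rm}$.
* For the Calabi flow, He and Zeng [HZ] treated initial data $L^\infty$-close to a fixed Kähler metric.

To my knowledge, smoothing from an entropy bound, or from a scalar curvature and isoperimetric bound, was not known for any flow of the form (1).

### New results

Let $\mu(g,\tau)$ be Perelman's entropy, the infimum over $\int v^2=1$ of
$$\tau\int(4|\nabla v|^2+Rv^2)-\int v^2\log v^2-\tfrac n2\log(4\pi\tau)-n.$$
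Put $\nu(g,\tau)=\inf_{0<\tau'<\tau}\mu(g,\tau')$. Let $\lambda(g)$ be the lowest eigenvalue of $-4\Delta+R$, and let $\omega_n$ be the volume of the Euclidean unit ball.

**Theorem A.** *For each $\delta\in(0,1)$ there are $\varepsilon,c>0$ with the following property. Let $g_0,\bar g$ be smooth metrics on a closed manifold with $|g_0-\bar g|_{\bar g}\le\varepsilon$, and let $r>0$. Assume one of the following.*

*(a) $\nu(\bar g,r^2)\ge-\varepsilon$.*

*(b) $R_{\bar g}\ge-r^{-2}$, and every smooth domain $\Omega$ in a $\bar g$-ball of radius $r$ satisfies $|\partial\Omega|^n\ge(1-\varepsilon)n^n\omega_n|\Omega|^{n-1}$.*

*(c) $|\mathrm{Rm}_{\bar g}|\le r^{-2}$.*

*Then the solution of (1) starting at $g_0$ exists on $[0,cr^{2m}]$, and*
$$|\nabla^j\mathrm{Rm}|\le C_j\,\delta\,t^{-(j+2)/2m}\qquad(j\ge0).$$

Condition (a) allows very degenerate metrics. For $n\ge4$ and any $\varepsilon>0$ there are metrics on the $n$-torus with $\nu(g,2)\ge-\varepsilon$ that converge to a point in the Gromov–Hausdorff sense [LNN, §1]. Theorem A gives them a common existence time.

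In case (c) we have a more precise estimate. It needs no bound on the injectivity radius or on derivatives of curvature.

**Theorem B.** *There is $c>0$ such that, on a closed manifold, if $|\mathrm{Rm}_{\bar g}|\le K$ with $K>0$ and $|g_0-\bar g|_{\bar g}\le\eta\le c$, then the solution exists on $[0,cK^{-m}]$ and*
$$|\nabla^j\mathrm{Rm}|\le C_j\,(K+\eta\,t^{-1/m})\,t^{-j/2m}\qquad(j\ge0).$$

**Theorem C.** *Let $g(t)$, $0\le t\le r^{2m}$, be a smooth, possibly incomplete solution of (1). Suppose that $\bigcup_tB_{g(t)}(x,r)$ has compact closure, and that $|\mathrm{Rm}_{g(t)}|\le K\le r^{-2}$ on $B_{g(t)}(x,r)$ for each $t$. Then*
$$|\nabla^j\mathrm{Rm}|(x,r^{2m})\le C_jKr^{-j}\qquad(j\ge0).$$

For a complete solution with $|\mathrm{Rm}|\le K$, apply Theorem C on $[t-r^{2m},t]$ with $r=\min(K^{-1/2},t^{1/2m})$. This gives $|\nabla^j\mathrm{Rm}|\le C_jK(K+t^{-1/m})^{j/2}$, which implies (2). Theorem C also dispenses with the derivative hypotheses of the local estimate in [St2].

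**Corollary D.** *There are $\varepsilon,C>0$ with the following property. Let $g(t)$ be a maximal solution on a closed manifold, with existence time $T<\infty$, and put $r_t=C(T-t)^{1/2m}$.*

1. *For every $t<T$, every metric $\bar g$ with $|g(t)-\bar g|_{\bar g}\le\varepsilon$ violates each of (a), (b), (c) at scale $r_t$. In particular $\nu(g(t),r_t^2)<-\varepsilon$ and $\max|\mathrm{Rm}_{g(t)}|>r_t^{-2}$.*
2. *No sequence $g(t_i)$ with $t_i\to T$ converges uniformly to a continuous metric, even after pulling back by diffeomorphisms. In particular $\int_0^T\|\partial_tg\|_\infty\,dt=\infty$.*

The hypotheses of Theorems A and B are global. We do not prove a localized pseudolocality theorem.

### Method

We use no monotonicity formula for (1). Instead we show that, in a DeTurck gauge, the solution at time $t$ stays $C^0$-close to the **Ricci flow** of $\bar g$ at time $t^{1/m}$. The error in this comparison has pointwise size $\varepsilon/t$, which is not integrable in time. Its spatial averages are integrable (§5), and this is enough (§4).

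The $C^0$ perturbation theory is modelled on that of Simon [Si] and Koch–Lamm [KL] for the Ricci flow. Using a heat flow to separate scales resembles Tao's caloric gauge [Ta]. Integral Ricci estimates related to §5, under entropy and pointwise scalar curvature bounds, appear in [LNN].

### Results quoted

In (F1) and (F3)–(F5) the manifold is closed.

**(F1)** A smooth quasilinear strongly parabolic system of order $2m$ has a smooth short-time solution. By Schauder theory, the solution continues while the system stays uniformly parabolic and the spatial derivatives of order at most $2m+1$ stay bounded. Smooth solutions of (1) are determined by their initial data [BH1, BH2, Ko].

**(F2)** Along (1), $\partial_t\nabla^q\mathrm{Rm}+(\nabla^*)^m\nabla^{m+q}\mathrm{Rm}$ is a sum of contractions of at least two curvature factors, carrying at most $q+2m-2$ derivatives in total. This is the computation in [Lo, §3], which uses only the form (1).

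**(F3)** If $|\mathrm{Rm}_{\bar g}|\le K$, the Ricci flow of $\bar g$ exists on $[0,c/K]$ with $|\mathrm{Rm}|\le2K$. A Ricci flow with $|\mathrm{Rm}|\le K$ on $[0,s]$, where $s\le1/K$, satisfies $|\nabla^j\mathrm{Rm}|(s)\le C_jKs^{-j/2}$ [Ha, Sh].

**(F4)** Along a Ricci flow, $\mu(\bar g(s),\tau)\ge\mu(\bar g(0),\tau+s)$. If $w=e^{-h}$ solves $-\partial_sw=\Delta w-Rw$, then
$$\frac d{ds}\int(R+|\nabla h|^2)w=2\int|\mathrm{Ric}+\nabla^2h|^2w.$$
See [Pe, §§1, 3].

**(F5)** For each $\alpha>0$ there are $\varepsilon,\beta>0$ with the following properties.

* If $\nu(\bar g,2)\ge-\varepsilon$, the Ricci flow exists on $[0,1]$ with $|\mathrm{Rm}|\le\alpha/s$ ([LNN, §3]; see also [Wa]).
* Under (b), the Ricci flow exists on $[0,\beta^2r^2]$ with $|\mathrm{Rm}|\le\alpha/s$. This is [Pe, Theorem 10.1] applied at every point.

Equation (1) is invariant under $g(t)\mapsto\rho^{-2}g(\rho^{2m}t)$. We use this rescaling freely.

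## 2. Tools that allow collapse

Fix $J=10(n+m)$.

**Lemma 2.1.** *Suppose that $B(x,1)$ has compact closure and that $|\nabla^j\mathrm{Rm}|\le1$ on it for $j\le J$.*

*(i) Every tensor $A$ satisfies*
$$|A|^2(x)\le \frac{C}{|B(x,\frac12)|}\sum_{j\le n}\int_{B(x,1/4)}|\nabla^jA|^2.$$

*(ii) There is a cutoff $0\le\chi\le1$, equal to $1$ on $B(x,\frac14)$ and supported in $B(x,\frac12)$, with $|\nabla^j\chi|\le C$ for $j\le m$.*

*(iii) If $M$ is closed and the bounds hold everywhere, there is a smooth $f$ with $|f-d(x,\cdot)|\le1$ and $|\nabla^jf|\le C$ for $1\le j\le m$. If also $|\mathrm{Rm}|\le c(n)$, then $\int e^{-f}\le C|B(x,\frac12)|$.*

*Proof.* Choose $\rho=\rho(n)<1/100$ so that $\exp_x$ is a local diffeomorphism on $B(0,4\rho)$ and the pulled-back metric is within a factor $2$ of the Euclidean one.

(i) The Euclidean Sobolev inequalities and Kato's inequality bound $|A|^2(x)$ by $C\sum_{j\le n}\int_{B(0,\rho)}|\nabla^jA|^2\circ\exp_x$. We count preimages as in [CGT]. Suppose a point has $N$ preimages in $B(0,\rho)$. By lifting paths of length less than $2\rho$, every point of $B(x,\rho)$ has at least $N$ preimages in $B(0,3\rho)$. Hence $N|B(x,\rho)|\le C$, and Bishop–Gromov comparison gives (i).

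(ii), (iii) Put $f(y)=\int_{T_yM}d(x,\exp_yv)\,\zeta(v)\,dv$, where $\zeta$ is a smooth radial probability density supported in $|v|<\rho$. Then $|f-d(x,\cdot)|\le\rho$. In normal coordinates on a tangent ball, the pulled-back metric has bounded derivatives up to order $m+2$. There $f$ is the integral of a $1$-Lipschitz function against a kernel of mass one with $m$ bounded derivatives. This gives the derivative bounds, on $B(x,\frac34)$ in the local case. Take $\chi$ to be a suitable function of $f$.

Finally, small curvature gives $|B(x,L)|\le C(1+L)^ne^{L/2}|B(x,\frac12)|$ for all $L$, which bounds $\int e^{-f}$. ∎

The next lemma is a weighted form of Hamilton's interpolation inequalities [Ha, §12]. Its constants do not depend on the geometry.

**Lemma 2.2.** *Let $M$ be closed, $\varphi>0$ and $|\nabla\varphi|\le\Lambda\varphi$. Write $\|A\|^2=\int|A|^2\varphi$ and $V=\int\varphi$.*

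*(i) For $0\le j\le Q$,*
$$\|\nabla^jA\|\le C\|A\|^{1-j/Q}\big(\|\nabla^QA\|+\Lambda^Q\|A\|\big)^{j/Q}.$$

*(ii) If $|A|\le1$, $0\le j_i\le Q$ and $\sigma=\sum j_i\le2Q$, then*
$$\int\prod_i|\nabla^{j_i}A|\,\varphi\le C\big(\|\nabla^QA\|^2+\Lambda^{2Q}V\big)^{\sigma/2Q}\,V^{1-\sigma/2Q}.$$

*Here $C$ depends only on $n$ and $Q$.*

*Proof.* By scaling, take $\Lambda=V=1$. Let either $p_j=2$ for all $j$, or $p_j=2Q/j$ for all $j$. For $0<j<Q$ and any tensor $U$, integration by parts and Hölder's inequality give
$$\|\nabla U\|_{p_j}^2\le C\|U\|_{p_{j-1}}\big(\|\nabla^2U\|_{p_{j+1}}+\|\nabla U\|_{p_{j+1}}\big),$$
with all norms weighted by $\varphi$. So $N_j=\sum_{i\le j}\|\nabla^iA\|_{p_j}$ satisfies $N_j^2\le CN_{j-1}N_{j+1}$, and hence $N_j\le CN_0^{1-j/Q}N_Q^{j/Q}$.

With $p_j=2$, Young's inequality gives $N_Q\le C(\|\nabla^QA\|+\|A\|)$, which proves (i). With $p_j=2Q/j$ we then get $\|\nabla^jA\|_{2Q/j}\le C(\|\nabla^QA\|+1)^{j/Q}$. Hölder's inequality gives (ii). ∎

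**Balancing.** Consider the integral of a contraction of derivatives of a tensor, of total order at most $2Q$. At most one factor has order greater than $Q$. Integrate by parts until that factor has order $Q$. In each resulting term all factors have order at most $Q$. In our applications this takes at most $m$ integrations by parts, so at most $m$ derivatives fall on the weight.

## 3. Proof of Theorem C

In this section only, $J\ge10(n+m)$ is arbitrary and constants may depend on it.

**Lemma 3.1.** *Let $g(t)$ solve (1) for $t\in[0,1]$, and let $B=B_{g(1)}(y,1)$ have compact closure. Suppose that on $B\times[0,1]$ we have $|\mathrm{Rm}|\le K$ and $|\nabla^j\mathrm{Rm}|\le1$ for $j\le J$. Then $|\nabla^j\mathrm{Rm}|(y,1)\le CK$ for $j\le J$.*

*Proof.* We use a local energy argument, as in [St1, Lo]. On $B\times[0,1]$, the tensor $\partial_tg$ and its first $m$ covariant derivatives are bounded. So the metrics are uniformly equivalent there, and the cutoff $\chi$ of Lemma 2.1 for $g(1)$ has $m$ bounded derivatives at all times. Put $B'=B_{g(1)}(y,\frac12)$ and
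$$a_i=\int_{B'}\chi^{2i}|\nabla^i\mathrm{Rm}|^2,\qquad e_i=\int_{B'}\chi^{2i+2m}|\nabla^i\mathrm{Rm}|^2\le a_i.$$
Integration by parts gives $a_i\le Ca_{i-1}^{1/2}(a_i+a_{i+1})^{1/2}$. As in Lemma 2.2, it follows that
$$a_i\le\theta a_Q+C_\theta a_0\qquad(i<Q,\ \theta>0).\tag{3}$$
The same holds for the $e_i$.

Let $q\le J+n+m$ and $Q=q+m$. Differentiate $e_q$ using (F2). The principal term contributes at most $-2a_Q+C\sum_{l=1}^m(a_Qa_{Q-l})^{1/2}$.

Every other term has at least three curvature factors and total order at most $2Q-2$. Balance it. If $l$ derivatives fall on $\chi^{2Q}$, the weight is at most $C\chi^{2Q-l}$ and the remaining order is at most $2Q-2-l$. All factors except the two highest have order at most $2Q/3\le J$, so they are bounded. The term is therefore at most $C(a_ia_j)^{1/2}$, with $i,j\le Q$ and $i+j<2Q$. By (3),
$$e_q'\le-a_{q+m}+Ca_0.$$

Choose $I$ with $J+n\le Im\le J+n+m$. Then
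$$\frac d{dt}\sum_{i=0}^I\frac{t^i}{i!}e_{im}\le Ca_0\le CK^2|B'|.$$
Hence $e_{Im}(1)\le CK^2|B'|$. By interpolation the same bound holds for every $e_i(1)$ with $i\le Im$. Now apply Lemma 2.1(i). ∎

*Proof of Theorem C.* Take $r=1$. Define
$$\omega(y,t)=t^{1/2m}-d_{g(t)}(x,y),\qquad H=\max_{j\le J}|\nabla^j\mathrm{Rm}|^{1/(j+2)},\qquad N=\max\Big(1,\sup_{\omega>0}\omega H\Big).$$
The compactness hypothesis gives $N<\infty$. Where $\omega>0$ we have $|\partial_tg|\le CN^{2m}\omega^{-2m}$.

Suppose $\omega(y,t)>0$. Along a minimizing geodesic from $y$ to $x$, the function $\omega$ increases at unit rate. The distance is locally Lipschitz in $t$, so for almost every such $t$,
$$|\partial_td_{g(t)}(x,y)|\le CN^{2m}\int_0^\infty(\omega(y,t)+s)^{-2m}\,ds\le CN^{2m}\omega^{1-2m}.$$
Also $\partial_tt^{1/2m}\le\omega^{1-2m}$. Thus
$$|\partial_t(\omega^{2m})|\le CN^{2m}\quad\text{on }\{\omega>0\}.\tag{4}$$

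Fix $(y,t)$ with $\omega(y,t)>0$, and put $\rho=c\,\omega(y,t)/N$. If $c$ is small, (4) shows that $\omega\ge\frac12\omega(y,t)$ on $B_{g(t)}(y,\rho)\times[t-\rho^{2m},t]$. So $H\le\rho^{-1}$ and $|\mathrm{Rm}|\le K$ on this cylinder. After rescaling, Lemma 3.1 gives
$$|\nabla^j\mathrm{Rm}|(y,t)\le CK\rho^{-j}\qquad(j\le J).\tag{5}$$
Since $K\rho^2\le N^{-2}$, we get $\rho H(y,t)\le CN^{-2/(J+2)}$. Taking the supremum over $(y,t)$ gives $N\le CN^{1-2/(J+2)}$, so $N\le C$. Now (5) at $(x,1)$ is the assertion. ∎

## 4. Comparison with a moving background

Let $\gamma(t)$, $0\le t\le T$, be a smooth family of metrics on a closed manifold. In this section, norms, derivatives, curvature and $dV_t$ refer to $\gamma(t)$ unless marked otherwise. Put
$$\ell=t^{1/2m},\qquad\Theta=\sum_{j=0}^J\big(\ell^{2+j}|\nabla^j\mathrm{Rm}|+\ell^{2m+j}|\nabla^j\partial_t\gamma|\big).$$

Call $\gamma$ an **$\varepsilon$-background** if $\Theta\le\varepsilon$ and, for all $x\in M$ and $\tau\in(0,T]$,
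$$\int_0^\tau\!\!\int_M\Theta\,\psi\,dV_t\,\frac{dt}t\le\varepsilon\int_M\psi\,dV_\tau,\qquad\psi=\exp\big(-\tau^{-1/2m}d_{\gamma(\tau)}(x,\cdot)\big).\tag{6}$$
This notion is preserved by rescaling and by shortening the time interval.

**Proposition 4.1.** *There is $\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$, let $\gamma$ be an $\varepsilon$-background on $[0,T]$, and let $|g_0-\gamma(0)|\le\varepsilon$. Then the solution $g$ of (1) starting at $g_0$ exists on $[0,T]$, and*
$$|\nabla_g^j\mathrm{Rm}_g|_g\le C_j\varepsilon\,t^{-(j+2)/2m}.$$

We first control a time-independent weight.

**Lemma 4.2.** *Suppose $\Theta\le\varepsilon$ on $(0,1]$, with $\varepsilon$ small. Let $f$ be given by Lemma 2.1(iii) for $\gamma(1)$ and a point $x$, and put $\varphi=e^{-f}$. Then for $0<t\le1$ and $1\le j\le m$,*
$$|\nabla^jf|\le C\ell^{1/2-j},\qquad|\nabla^j\varphi|\le C\ell^{1/2-j}\varphi.$$

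*Proof.* We have $\partial_t\nabla^jf=\sum_{i=1}^{j-1}\nabla^{j-i}\partial_t\gamma*\nabla^if$. So at each point, $y_j=\ell^{j-1/2}|\nabla^jf|$ satisfies
$$-t\,\partial_ty_j\le\Big(C\varepsilon-\frac1{4m}\Big)y_j+C\sum_{1\le i<j}y_i,\qquad y_j(1)\le C.$$
Integrate backwards from $t=1$ and use induction on $j$ to get $y_j\le C$. The bounds for $\varphi$ follow by the chain rule. ∎

*Proof of Proposition 4.1.*

**Step 0: the gauge.** Put
$$X^c=g^{ab}\big(\Gamma(g)-\Gamma(\gamma)\big)^c_{ab},\qquad W=(-\Delta_g)^{m-1}X-\tfrac b2\,\mathrm{grad}_g\,\Delta_g^{m-2}R_g.$$
We solve $\partial_tg=E(g)+\mathcal L_Wg$ with $g(0)=g_0$. Pulling back by the flow of $-W$ then gives the solution of (1).

Write $k=g-\gamma$. Let $\mathcal A$ denote any tensor polynomial in $k$, $g^{-1}$, $\gamma$ and $\gamma^{-1}$. It is bounded when $|k|\le\frac12$, and $\nabla\mathcal A=\mathcal A*\nabla k$. Commuting derivatives gives
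$$E(g)+\mathcal L_Wg=(-\Delta_g)^{m-1}(-2\mathrm{Ric}_g+\mathcal L_Xg)+\sum_{i+j=2m-3}\nabla_g^i\mathrm{Rm}_g*\nabla_g^jX+P(g).$$
The usual DeTurck identity is
$$-2\mathrm{Ric}_g+\mathcal L_Xg=g^{ab}\nabla_a\nabla_bk+\mathcal A*\mathrm{Rm}+\mathcal A*\nabla k*\nabla k.$$
So the system is quasilinear with principal symbol $-|\xi|_g^{2m}\,\mathrm{Id}$, and (F1) applies.

Express $\nabla_g$ and $\mathrm{Rm}_g$ through $\nabla$, $\mathrm{Rm}$ and $k$, and use $g^{-1}-\gamma^{-1}=\mathcal A*k$ in the top-order term. We obtain
$$\partial_tk+(\nabla^*)^m\nabla^mk=\mathcal N+\mathcal R-\partial_t\gamma,\tag{7}$$
where:

* $\mathcal N$ is a finite sum of terms $\mathcal A*\nabla^{j_1}k*\dots*\nabla^{j_p}k$, with $p\ge2$, $j_i\ge0$ and $\sum j_i=2m$;
* $\mathcal R$ is a finite sum of terms $\mathcal A*\nabla^{i_1}\mathrm{Rm}*\dots*\nabla^{i_l}\mathrm{Rm}*\nabla^{j_1}k*\dots*\nabla^{j_p}k$, with $l\ge1$, $p\ge0$ and $\sum(i_a+2)+\sum j_a=2m$.

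In Steps 1 and 2 we assume that
$$|k|\le\delta\ \text{ on }M\times[0,\tau],\qquad\varepsilon\le\delta\le\delta_0,\tag{8}$$
where $\delta_0$ is a small constant. All constants below are independent of $\varepsilon$ and $\delta$. Put $u=k/\delta$.

**Step 1: derivative bounds.** We claim that
$$|\nabla^jk|\le C\delta\,\ell^{-j}\qquad(j\le2m+1,\ 0<t\le\tau).\tag{9}$$
Rescale the time in question to $1$ and fix a point $x$. Use the weight $\varphi$ of Lemma 4.2, and put $V=\int\varphi\,dV_1$. On $[\frac12,1]$ the volume forms are comparable, and $|\nabla^i\varphi|\le C\varphi$ for $i\le m$. Also $\nabla^i\mathrm{Rm}$ and $\nabla^i\partial_t\gamma$ are $O(\varepsilon)$ there for $i\le J$.

Let $q_0$ be the least multiple of $m$ with $q_0\ge2m+1+n$. Let $q\le q_0$ and $Q=q+m$. Differentiate $\|\nabla^qu\|^2$ using (7), commute derivatives in the principal term, and balance. At most $q_0+3m\le J$ derivatives of $\mathrm{Rm}$ and $\partial_t\gamma$ occur. The result is $-2\|\nabla^Qu\|^2$ plus errors bounded by multiples of
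$$\int\prod_i|\nabla^{j_i}u|\,\varphi,\qquad j_i\le Q,\quad\sigma=\sum j_i\le2Q.$$
All coefficients are bounded, since $\varepsilon/\delta\le1$. The errors with $\sigma=2Q$ come only from $\mathcal N$, so their coefficients are $O(\delta)$. For small $\delta_0$, Lemma 2.2(ii) and Young's inequality give
$$\frac d{dt}\|\nabla^qu\|^2\le-\|\nabla^{q+m}u\|^2+CV.$$
Therefore
$$\frac d{dt}\sum_{i=0}^{q_0/m}\frac{(t-\frac12)^i}{i!}\|\nabla^{im}u\|^2\le CV.$$
At $t=\frac12$ the sum equals $\|u\|^2\le CV$. So $\|\nabla^{q_0}u\|^2\le CV$ at $t=1$. By Lemma 2.2(i), the same holds for all lower orders. Parts (i) and (iii) of Lemma 2.1 now give (9).

**Step 2: an improved average bound.** Rescale so that $\tau=1$. Fix $x$, and take $\varphi$ and $V$ as above. We claim that
$$\int|k|^2\varphi\,dV_1\le C(\varepsilon\delta+\delta^3)V.\tag{10}$$

Put $\vartheta(t)=t^{-1}\int\Theta\varphi\,dV_t$. By (6), $\int_0^1\vartheta\,dt\le C\varepsilon V$. Since $|\frac d{dt}\int\varphi\,dV_t|\le C\vartheta$, we have
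$$\int\varphi\,dV_t\le CV\qquad(0\le t\le1).\tag{11}$$

Let $\Lambda=C_0\,\ell^{-1+1/2m}$, with $C_0$ a large constant. By Lemma 4.2, $|\nabla^i\varphi|\le\Lambda^i\varphi$ for $i\le m$. Moreover $\Lambda^{2m}=C_0^{2m}\ell/t$ is integrable on $(0,1)$.

Put $y=\|k\|^2$ and $D=\|\nabla^mk\|^2$. There are three kinds of terms in $y'$.

*The principal term.* By Lemma 2.2(i) and Young's inequality,
$$-2\int\langle\nabla^mk,\nabla^m(\varphi k)\rangle\le-2D+C\sum_{i=1}^m\Lambda^i\|\nabla^{m-i}k\|\,D^{1/2}\le-D+C\Lambda^{2m}y.$$

*The terms from $\mathcal N$.* Balance with $Q=m$. Each term has at least three factors involving $k$, so it is at most
$$C\delta^3\Lambda^{2m-\sigma}\int\prod_i|\nabla^{j_i}u|\,\varphi,\qquad j_i\le m,\quad\sigma=\sum j_i\le2m.$$
By Lemma 2.2(ii) and (11), this is at most $C\delta D+C\delta^3\Lambda^{2m}V$.

*The background terms.* By (9), $|\mathcal R|+|\partial_t\gamma|\le C\Theta/t$. These terms, together with the variation of the norm and of the volume form, contribute at most $C\delta\vartheta$.

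For small $\delta_0$ we conclude that
$$y'\le C\frac\ell t\,(y+\delta^3V)+C\delta\vartheta.$$
By (11), $y(0)\le C\varepsilon^2V\le C\varepsilon\delta V$. Gronwall's inequality proves (10).

**Step 3: closing the estimate.** Put $\delta=L\varepsilon$, with $L>1$ to be chosen and $L\varepsilon_0\le\delta_0$. Suppose that $|k|$ first reaches $\delta$ at $(x,\tau)$. Then (8) holds. Rescale so that $\tau=1$.

By (9), $|k|\ge\delta/2$ on a ball $B_{\gamma(1)}(x,c)$. Bishop–Gromov comparison and Lemma 2.1(iii) give $\int|k|^2\varphi\,dV_1\ge c'\delta^2V$. With (10), this yields
$$1\le C(L^{-1}+L\varepsilon).$$
This is false if we first fix $L$ large and then take $\varepsilon_0$ small.

Hence $|k|<L\varepsilon$ for as long as the solution exists in $[0,T]$. By (9) and (F1), it exists on all of $[0,T]$. Finally,
$$|\mathrm{Rm}_g|_g\le C\big(|\mathrm{Rm}|+|\nabla^2k|+|\nabla k|^2\big)\le C\varepsilon\,t^{-1/m}.$$
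This bound is invariant under diffeomorphisms, so it holds for the solution of (1). Theorem C on $[t/2,t]$ gives the derivative bounds. ∎

## 5. Ricci flows give backgrounds

**Proposition 5.1.** *There is $\alpha_0>0$ with the following property. Let $\bar g(s)$, $0\le s\le r^2$, be a Ricci flow on a closed manifold with*
$$|\mathrm{Rm}|\le\frac\alpha s,\qquad\lambda(\bar g(s))\ge-\frac1{r\sqrt s},\tag{12}$$
*where $\alpha\le\alpha_0$. Then there is a $C\alpha^{1/2}$-background $\gamma$ on $[0,r^{2m}]$ with $\gamma(0)=\bar g(0)$.*

*Proof.* Take $r=1$. In Steps 1–3 all geometric quantities refer to $\bar g(s)$. By (F3) on $[s/2,s]$,
$$s^{1+j/2}|\nabla^j\mathrm{Rm}|\le C_j\alpha.\tag{13}$$
Also $dV_s\le(s'/s)^{C\alpha}dV_{s'}$ for $s\le s'$.

Fix $x$. Let $\varphi=e^{-f}$ be the weight for $\bar g(1)$, and put $V=\int\varphi\,dV_1$. Lemma 4.2 applies to the family $\bar g(t^{1/m})$ and gives
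$$|\nabla f|\le Cs^{-1/4},\qquad|\nabla^2f|\le Cs^{-3/4}.$$
The main task is to prove
$$\int s^{1+j/2}|\nabla^j\mathrm{Rm}|\,\varphi\,dV_s\le C\alpha^{1/2}s^{1/40}\,V\qquad(j\le J).\tag{14}$$

**Step 1: a conjugate heat solution.** Let $w=e^{-h}$ solve $-\partial_sw=\Delta w-Rw$ with $w(1)=\varphi$. Then $\int w\,dV_s=V$ and
$$-\partial_sh=\Delta h-|\nabla h|^2+R.$$
We have $\big|\Delta f-|\nabla f|^2+R\big|\le Cs^{-3/4}+C\alpha/s$. The maximum principle for $h-f$ gives $|h-f|\le C+C\alpha\log(1/s)$. Hence
$$\varphi\le Cs^{-C\alpha}w.\tag{15}$$

Bochner's formula gives
$$(-\partial_s-\Delta+2\nabla h\cdot\nabla)|\nabla h|^2=-2|\nabla^2h|^2-4\mathrm{Ric}(\nabla h,\nabla h)+2\langle\nabla R,\nabla h\rangle.$$
So $G(s)=\max|\nabla h|$ satisfies $-G'\le C\alpha G/s+C\alpha s^{-3/2}$ almost everywhere, and $G(1)\le C$. For small $\alpha$ it follows that
$$G^2\le Cs^{-1/2}+C\alpha^2/s.\tag{16}$$

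**Step 2: an integral bound for the Ricci tensor.** Put $S=\mathrm{Ric}+\nabla^2h$ and $F(s)=\int(R+|\nabla h|^2)w$. We have $F(1)\le CV$ and $F(s)\ge\lambda(\bar g(s))V\ge-s^{-1/2}V$. By (F4),
$$\int_s^1\!\!\int|S|^2w\le Cs^{-1/2}V.\tag{17}$$

Next we show that, at each time,
$$\int|\mathrm{Ric}|^2w\le C\int\big(|S|^2+|\nabla h|^4\big)w.\tag{18}$$
The tensor $\mathcal G=\mathrm{Ric}-\frac12R\bar g$ is divergence free, so $\int\langle\mathcal G,\nabla^2h\rangle w=\int\mathcal G(\nabla h,\nabla h)w$. Substituting $\mathrm{Ric}=S-\nabla^2h$ on the left gives
$$\int\big(|\nabla^2h|^2-\tfrac12(\Delta h)^2\big)w=\int\big(\langle S-\tfrac12(\mathrm{tr}\,S)\bar g,\nabla^2h\rangle-\mathcal G(\nabla h,\nabla h)\big)w.$$
The integrated Bochner formula is
$$\int\big(|\nabla^2h|^2-(\Delta h)^2\big)w=\int\big((\nabla^2h-\mathrm{Ric})(\nabla h,\nabla h)-\Delta h\,|\nabla h|^2\big)w.$$
Subtract half of the second identity from the first, and use $|\mathrm{Ric}|\le|S|+|\nabla^2h|$. This gives
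$$\int|\nabla^2h|^2w\le C\int\Big(|S||\nabla^2h|+\big(|S|+|\nabla^2h|\big)|\nabla h|^2\Big)w.$$
Young's inequality now gives (18).

Put $Y(s)=V+\int_s^1\!\int|\mathrm{Ric}|^2w$. Since $F$ is nondecreasing and $\frac d{ds}\int Rw=2\int|\mathrm{Ric}|^2w$,
$$\int|\nabla h|^2w\,dV_s\le\int|\nabla f|^2\varphi\,dV_1+2\int_s^1\!\!\int|\mathrm{Ric}|^2w\le CY(s).$$
Combining this with (16), (17) and (18), we find
$$Y(s)\le Cs^{-1/2}V+C\int_s^1\Big(\frac1{\sqrt{s'}}+\frac{\alpha^2}{s'}\Big)Y(s')\,ds'.$$
The Gronwall factor between $s$ and $s'$ is at most $C(s'/s)^{C\alpha^2}$. If $C\alpha^2\le\frac14$, we therefore get $Y(s)\le Cs^{-1/2}V$. By (15),
$$\int_s^1\!\!\int|\mathrm{Ric}|^2\varphi\le Cs^{-1/2-C\alpha}V.\tag{19}$$

**Step 3: from $\mathrm{Ric}$ to $\mathrm{Rm}$.** Put
$$\varrho=\sum_{i\le J+2}s^{1+i/2}|\nabla^i\mathrm{Ric}|,\qquad a(s)=\int\varrho\,\varphi\,dV_s,\qquad V_s=\int\varphi\,dV_s\le s^{-C\alpha}V.$$
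Apply Lemma 2.2(i) to $\nabla^i\mathrm{Ric}$ with $Q=2i$ and $\Lambda=Cs^{-1/2}$. Using (13) and the Cauchy–Schwarz inequality, we get
$$a(s)\le C\|s\,\mathrm{Ric}\|^{1/2}\,V_s^{3/4}.$$
For $s\le\frac12$ and small $\alpha$, Hölder's inequality and (19) give
$$\int_s^{2s}a(s')\frac{ds'}{s'}\le Cs^{1/8-C\alpha}V\le Cs^{1/10}V.\tag{20}$$

By the first variation formula for curvature, $\partial_s\nabla^j\mathrm{Rm}$ is a sum of terms $\nabla^{j+2}\mathrm{Ric}$ and $\nabla^i\mathrm{Ric}*\nabla^{j-i}\mathrm{Rm}$. Every term contains a Ricci factor, and so does the variation of the norm. Thus $\big|\partial_s|\nabla^j\mathrm{Rm}|\big|\le Cs^{-2-j/2}\varrho$ for $j\le J$. Integrating from $s$ to $1$ gives the pointwise bound
$$s^{1+j/2}|\nabla^j\mathrm{Rm}|(s)\le Cs+C\int_s^1\frac s{s'}\,\varrho(s')\,\frac{ds'}{s'}.$$
Integrate against $\varphi\,dV_s$, use $dV_s\le(s'/s)^{1/2}dV_{s'}$, and sum (20) over dyadic intervals:
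$$\int s^{1+j/2}|\nabla^j\mathrm{Rm}|\,\varphi\,dV_s\le Cs^{1/2}V+C\int_s^1\Big(\frac s{s'}\Big)^{1/2}a(s')\frac{ds'}{s'}\le Cs^{1/10}V.$$
By (13), the left side is also at most $C\alpha s^{-1/20}V$. The geometric mean of these two bounds is (14).

Hypothesis (12) persists when $r$ is decreased. So the rescaled form of (14) holds with any $s_0\in(0,1]$ as final time.

**Step 4: the background.** The family $\bar g(t^{1/m})$ need not be smooth at $t=0$, so we modify it on a short initial interval. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For small $t_1>0$ define
$$\gamma(t)=\bar g\big(\zeta(t/t_1)\,t^{1/m}\big).\tag{21}$$

For $t\ge t_1$ put $s=t^{1/m}$. Then $t\,\partial_t\gamma=-\frac2ms\,\mathrm{Ric}$ and $dt/t=m\,ds/s$. By (13), $\Theta\le C\alpha$. By (14) with final time $\tau^{1/m}$, these times contribute at most $C\alpha^{1/2}\int\psi\,dV_\tau$ to the left side of (6).

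For $t\le t_1$ we have $\Theta\le Bt^{1/m}$, where $B$ depends on the given smooth Ricci flow but not on $t_1$. After enlarging $B$, all volume forms of this flow are within a factor $B$ of one another. So these times contribute at most $mB^2t_1^{1/m}\int\psi\,dV_\tau$. Choose $t_1$ with $mB^2t_1^{1/m}\le\alpha$. ∎

Propositions 4.1 and 5.1 together give the following principle, which assumes no noncollapsing.

**Theorem 5.2.** *There is $\alpha_1>0$ with the following property. Suppose that the Ricci flow of a metric $\bar g$ on a closed manifold exists on $[0,r^2]$ and satisfies (12) with $\alpha\le\alpha_1$. If $|g_0-\bar g|_{\bar g}\le\alpha^{1/2}$, then the solution of (1) starting at $g_0$ exists on $[0,r^{2m}]$, and*
$$|\nabla^j\mathrm{Rm}|\le C_j\alpha^{1/2}\,t^{-(j+2)/2m}.$$

## 6. Proofs of Theorems A and B and Corollary D

*Proof of Theorem B.* Let $0<T\le cK^{-m}$, and define $\gamma$ on $[0,T]$ by (21), using the Ricci flow of $\bar g$. By (F3), the volume forms are uniformly comparable and $\Theta\le CKt^{1/m}$ for $t\ge t_1$. Treat $t\le t_1$ as in Step 4 above. Then $\gamma$ is a $CKT^{1/m}$-background.

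For small $c$, Proposition 4.1 applies with $\varepsilon=\eta+CKT^{1/m}$. At time $T$ it gives
$$|\nabla^j\mathrm{Rm}|\le C_j(K+\eta T^{-1/m})\,T^{-j/2m}.$$
By uniqueness, the solutions obtained for different $T$ agree. ∎

*Proof of Theorem A.* Case (c) follows from Theorem B, taking $\varepsilon\le\delta$ and $c\le\delta^m$ small.

In the other two cases, choose a small $\alpha\le\min(\alpha_1,\delta^2)$. Then choose $\varepsilon\le\alpha^{1/2}$ and $\beta\le1$ as in (F5). By Theorem 5.2, it suffices to verify the bound on $\lambda$ in (12) at a scale comparable to $r$.

*Case (b).* The Ricci flow preserves $R\ge-r^{-2}$. So $\lambda(\bar g(s))\ge-r^{-2}$, and (12) holds at scale $\beta r$.

*Case (a).* Scale so that $r^2=2$. By (F5), the Ricci flow exists on $[0,1]$ with $|\mathrm{Rm}|\le\alpha/s$. Fix $s\in(0,1]$. By (F4), $\mu(\bar g(s),\frac12)\ge-1$. With Jensen's inequality, this gives
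$$\int(4|\nabla v|^2+Rv^2)\,dV_s\ge-C-2\log\mathrm{vol}_{\bar g(s)}(\mathrm{supp}\,v)\quad\text{whenever }\int v^2dV_s=1.\tag{22}$$

Let $\phi$ be a first eigenfunction of $-4\Delta+R$ for $\bar g(s)$. Choose $x$ to maximize $\int_{B_{\bar g(1)}(x,1)}\phi^2dV_s$, and put
$$\chi=\min\big(1,(2-d_{\bar g(1)}(x,\cdot))_+\big).$$
The metric $\bar g(1)$ has bounded curvature, so $\mathrm{supp}\,\chi$ is covered by at most $C$ of its unit balls. By the choice of $x$,
$$\int_{\mathrm{supp}\,\chi}\phi^2\,dV_s\le C\int\chi^2\phi^2\,dV_s.$$
The metrics $\bar g(s)$ and $\bar g(1)$ are within a factor $s^{-C\alpha}$ of each other. Hence $|\nabla\chi|^2\le s^{-C\alpha}$ and $\mathrm{vol}_{\bar g(s)}(\mathrm{supp}\,\chi)\le Cs^{-C\alpha}$. Also
$$\int\big(4|\nabla(\chi\phi)|^2+R\chi^2\phi^2\big)=\lambda(\bar g(s))\int\chi^2\phi^2+4\int|\nabla\chi|^2\phi^2.$$
Applying (22) to the normalization of $\chi\phi$ gives
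$$\lambda(\bar g(s))\ge-Cs^{-C\alpha}\ge-C_*s^{-1/2}$$
for a constant $C_*\ge1$. Thus (12) holds at scale $1/C_*$. ∎

*Proof of Corollary D.* Take $\varepsilon,c$ from Theorem A with $\delta=\frac12$, and put $r_t=((T-t)/c)^{1/2m}$. If part 1 failed at some time $t$, Theorem A and uniqueness would make the solution smooth on $[t,T]$. It would then extend past $T$, a contradiction.

For part 2, approximate the continuous limit uniformly by a fixed smooth metric $\bar g$. For large $i$, the pulled-back metric $g(t_i)$ is $\varepsilon$-close to $\bar g$, and $|\mathrm{Rm}_{\bar g}|\le r_{t_i}^{-2}$. This contradicts part 1. Finally, if $\int_0^T\|\partial_tg\|_\infty dt$ were finite, $g(t)$ would converge uniformly to a continuous metric. ∎
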